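\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Real}{\mathbb R}
\newcommand{\Rat}{\mathbb Q}
\newcommand{\Zed}{\mathbb Z}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Ebar}{\overline{\mathrm{Emb}}}
\newcommand{\dir}{\operatorname{dir}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{The quadrisecant invariant of knots in co-dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute Budney's quadrisecant invariant $\mu$ on all knots $S^j\to S^{j+2}$. It lifts to an integer, which is an explicit expression in the Alexander polynomials. It vanishes whenever $j$ is even, so it is trivial on $2$-knots, contrary to what was claimed. It is onto exactly when $j=1,5,13,29,61$ or $125$. The proof gives a formula for the Reidemeister torsion of a knot in terms of its double-point diagram, and from this we obtain an integer invariant of $2$-knots that does detect Fox's Example 10. In higher co-dimension we show that $\mu$ detects the Arone--Turchin class, and that it is onto for infinitely many $n$ for each $j$. This settles the three conjectures in Budney's paper.
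\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the invariant of knots introduced by Budney in \cite{Bud}. Let $\Emb(D^j,D^n)$ be the space of embeddings $\Real^j\to\Real^n$ that are the standard inclusion outside a compact set, and put $q=n-j\geq 2$. A \emph{quadrisecant} of such an embedding $f$ is a quadruple $p_1,p_2,p_3,p_4$ lying on a line in this order, such that $f(p_3),f(p_1),f(p_4),f(p_2)$ lie on a line in this order. Counting quadrisecants up to reversal gives a homomorphism
$$\mu:\pi_{2q-4}\Emb(D^j,D^n)\to\begin{cases}\Zed&\text{if $j=1$, or $n$ and $j$ are both odd,}\\ \Zed_2&\text{otherwise.}\end{cases}$$
For $q=2$ this is an invariant of knots $S^j\to S^{j+2}$. After stereographic projection it becomes a count of five-tuples of points on round circles.

The main theorem of \cite{Bud} says that on $2$-knots $\mu$ is an additive isotopy invariant, and that it is non-trivial. That paper also makes three conjectures: that $\mu$ detects a rational class found by Arone and Turchin, that $\mu$ is always onto, and that in co-dimension two $\mu$ is determined by the rational Alexander modules.

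Let $\Delta_1,\dots,\Delta_j$ be the Alexander polynomials of a knot $f:S^j\to S^{j+2}$, normalized by $\Delta_d(1)=1$. Let $a_d$ be the coefficient of $h^2$ in $\log\Delta_d(e^h)$, that is,
$$a_d=\tfrac12\big(\Delta_d''(1)+\Delta_d'(1)-\Delta_d'(1)^2\big)\in\Zed .$$
This is unchanged when $\Delta_d$ is multiplied by a power of $t$, or when $t$ is inverted.

\begin{thm}\label{main}
For every $j\geq1$, the invariant $\mu$ of knots $S^j\to S^{j+2}$ is equal to (for $j$ odd), or is the reduction of (for $j$ even), a signed count of quadrisecants $\tilde\mu\in\Zed$. With a sign depending only on $j$,
$$\tilde\mu(f)=\pm\sum_{d=1}^j(-1)^{d+1}a_d .$$
The set of values of $\tilde\mu$ is
$$\begin{cases}0&\text{if $j$ is even,}\\ \Zed&\text{if } j=1,5,13,29,61,125,\\ 2\Zed&\text{for all other odd $j$.}\end{cases}$$
\end{thm}

The third conjecture is therefore true and the second is false. The list of dimensions comes from the Kervaire invariant problem; only the entry $125$ depends on the preprint \cite{LWX}.

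In particular $\mu$ vanishes on every $2$-knot. The invariance and additivity proved in \cite{Bud} stand, but the non-triviality does not, and the value $\mu=1$ given there for Example 10 of \cite{Fox} is incorrect. Section \ref{twoknots} has a separate check of this example.

The double-point diagram does carry non-trivial invariants of the kind sought in \cite{Bud}. In Section \ref{cycles} we define \emph{cycles of overcrossings} $\gamma$ of any length $k$ in a generic diagram. Each has a sign $\epsilon(\gamma)$ and a weight $m(\gamma)\in\Zed$, both read from the double-point set in $\Real^j$. Put $L_k(t)=\sum\epsilon(\gamma)t^{m(\gamma)}$, summed over the cycles of length $k$.

\begin{thm}\label{zeta}
For every generic diagram of a knot $S^j\to S^{j+2}$ with $j\geq2$, there is an integer $c$ such that, as power series in $1-t$,
$$\prod_{d=1}^j\Delta_d(t)^{(-1)^d}=t^c\exp\sum_{k\geq1}\frac{(1-t)^k}{k}L_k(t).$$
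\end{thm}

The choice between $t$ and $t^{-1}$ is fixed by (\ref{alex}) below. For $2$-knots the first term that survives has order three.

\begin{cor}\label{three}
For a $2$-knot let $\mu_3$ be the coefficient of $h^3$ in $\log\Delta_1(e^h)$. This is an additive invariant onto $\Zed$. It vanishes on deform-spun knots and is $\pm1$ on Fox's Example 10. In any generic diagram,
$$12\,\mu_3=\sum_{\text{length }1}\epsilon\,(3m^2+3m+1)-3\sum_{\text{length }2}\epsilon\,(m+1)+2\sum_{\text{length }3}\epsilon .$$
\end{cor}

Our last result concerns families. Let $\Ebar(D^j,D^n)$ be the homotopy fibre of the Smale--Hirsch map $\Emb(D^j,D^n)\to\Omega^jV_{n,j}$. For $q\geq3$ and $n,j$ odd, $\Rat\otimes\pi_{2q-4}\Ebar(D^j,D^n)$ has rank one \cite{AT,FTW}, and a generator is called the Arone--Turchin class. Let $\rho(N)$ be the Radon--Hurwitz number, so that $S^{N-1}$ has $\rho(N)-1$ independent vector fields.

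\begin{thm}\label{high}
Let $j\geq2$ and $n\geq j+3$.
\begin{enumerate}
\item If $n$ and $j$ are odd, then $\mu$ takes the value $2$ on a class coming from $\Ebar(D^j,D^n)$. Hence it detects the Arone--Turchin class.
\item If $n$ and $j$ are even, then $\mu=0$.
\item Suppose $j+1=a+b$ with $1\leq a\leq b\leq (n-1)/2$, $b\leq\rho(n-a)$ and $a\leq\rho(n-b)$. Then $\mu$ is onto.
\end{enumerate}
In particular $\mu:\pi_{2n-8}\Emb(D^2,D^n)\to\Zed_2$, $n\geq4$, is onto if and only if $n$ is odd.
\end{thm}

Part (1) is the first conjecture of \cite{Bud}. We do not decide, for every pair $(n,j)$ with $q\geq 3$, whether $\mu$ takes an odd value.

For $j=1$, Theorem \ref{main} is due to Budney, Conant, Scannell and Sinha \cite{BCSS}, and $\mu$ is onto for all $n$ \cite{BudSurv}. We assume $j\geq2$ from now on. The closest earlier result in higher dimensions is that of Leturcq \cite{Let}, which extends work of Watanabe \cite{Wat} on ribbon knots. Leturcq expresses the Bott--Cattaneo--Rossi integrals in terms of Alexander polynomials. Where his formula applies, his $Z_2$ is the right-hand side in Theorem \ref{main}, up to sign. We do not use his theorem, but we follow him in passing through traces on the homology of a Seifert hypersurface. The passage from quadrisecants to double points by bending lines is from \cite{Bud}, where it is credited in part to Polyak. Theorem \ref{zeta} is a higher-dimensional relative of the diagram formulas for classical knots in \cite{PV,CKR,LW}; see \cite{GT} for formulas for Haefliger knots. The family used for Theorem \ref{high}(1) is the wheel of \cite{HS,Wat,SW}, as suggested in \cite{Bud}.

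\section{The invariant}

We call the last basis vector $e_k$ of $\Real^k$ \emph{vertical}, and write $\bar z\in\Real^{k-1}$ for the vertical projection of $z\in\Real^k$. Orient $S^{k-1}$ so that this projection preserves orientation at $e_k$. With $\hat z=z/|z|$, put
$$\dir(z_1,z_2,z_3,z_4)=(\widehat{z_2-z_1},\ \widehat{z_3-z_2},\ \widehat{z_4-z_3})\in(S^{k-1})^3 .$$
The four points lie on a line in this order exactly when $\dir$ lies in the small diagonal $\delta$. Reversing the points acts by the free involution $R(u_1,u_2,u_3)=(-u_3,-u_2,-u_1)$.

Write $u(z,\theta)=z\sin\theta+e_k\cos\theta$ for $z\in S^{k-2}$, and let
$$Z=\{(u(z,\theta_1),u(z,\theta_2),u(z,\theta_3)):z\in S^{k-2},\ 0\leq\theta_1\leq\theta_2\leq\theta_3\leq\pi\}.$$
A quadruple with $\dir\in Z$ is called \emph{concave}. It is a concave polygonal path in a vertical plane. Concave triples are defined in the same way, with two angles. The set $Z$ contains $\delta$ and the three spheres
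$$S_1=S^{k-1}\times\{-e_k\}\times\{-e_k\},\quad S_2=\{e_k\}\times S^{k-1}\times\{-e_k\},\quad S_3=\{e_k\}\times\{e_k\}\times S^{k-1}.$$
Let $\eta_i$ be the orientation class of the $i$-th factor. Up to a common sign, the duals of $S_1,S_2,S_3$ are $\eta_2\eta_3$, $\eta_3\eta_1$ and $\eta_1\eta_2$.

\begin{lem}\label{AW}
The sphere $\delta$ is $R$-equivariantly homotopic in $Z$ to $S_1+S_2+S_3$.
\end{lem}
\begin{proof}
The angles $(\theta_1,\theta_2,\theta_3)$ range over a $3$-simplex, and $\delta$ corresponds to its edge from $(0,0,0)$ to $(\pi,\pi,\pi)$. Keeping $z$ fixed, move this edge linearly to the edge path through $(0,0,\pi)$ and $(0,\pi,\pi)$, traversed at constant speed.
\end{proof}

Let $\mathcal L\subset(\Real^j)^4$ be the manifold of quadruples lying on a line in order. It is connected and orientable, of dimension $2j+2$. For a family $f:B\to\Emb(D^j,D^n)$ with $B$ compact, put $g_b=\overline{f_b}:\Real^j\to\Real^{n-1}$ and define
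$$\Psi:B\times\mathcal L\to(S^{n-1})^3,\qquad\Psi(b,p)=\dir(f_b(p_3),f_b(p_1),f_b(p_4),f_b(p_2)).$$
This map commutes with reversal, and $\Psi^{-1}(\delta)$ is the set of quadrisecants. We will use the following condition.
\begin{itemize}
\item[(T)] No fibre of any $g_b$ contains three collinear points, and every point at which $dg_b$ is not injective is alone in its fibre.
\end{itemize}

\begin{lem}\label{compact}
The set $\Psi^{-1}(\delta)$ is compact. If \textup{(T)} holds, then $\Psi^{-1}(Z)$ is compact, and $\Psi$ misses $S_1$ and $S_3$.
\end{lem}
\begin{proof}
Choose $r$ such that every $f_b$ is standard on $\{|p|\geq r\}$ and maps $\{|p|<r\}$ into the open $r$-ball. On $\Psi^{-1}(Z)$ the point $g_b(p_1)$ lies on the segment from $g_b(p_3)$ to $g_b(p_4)$. Suppose $\max|p_i|>r$. By convexity and symmetry we may assume the maximum is attained at $p_1$. Then $g_b(p_1)$ is an end of that segment, so $p_1$ equals $p_3$ or $p_4$, which is absurd. Thus $\Psi^{-1}(Z)$ is bounded.

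Now take a convergent sequence in which some of the points collide, and let $\Psi\to(u_1,u_2,u_3)\in Z$. Up to reversal there are three cases.

If all four points collide, the limit has the form $(-u,u,-u)$, which is not in $Z$.

If $p_1=p_2\neq p_4$ in the limit, then $u_3=-u_2$. This is impossible in $\delta$, and in $Z$ it forces $u_1=u_2=e_n$. So $f_b(p_4)$ is over $f_b(p_1)$. Either $f_b(p_1)$ is over $f_b(p_3)$, or $p_3=p_1$ and $dg_b$ is not injective there. Both contradict (T).

If $p_1\neq p_2=p_3\neq p_4$, then a positive combination of $u_1,u_2,u_3$ vanishes. This is impossible in $\delta$. In $Z$ it makes all three vertical, so that $p_1,p_2,p_4$ contradict (T).

Finally, a point of $\Psi^{-1}(S_1\cup S_3)$ gives three collinear points in one fibre.
\end{proof}

\begin{defn}
Let $B$ be a closed oriented manifold of dimension $2q-4$. Then $\mu(f)$ modulo $2$ is the intersection number of $\Psi$ with $\delta$, after dividing by reversal. When $q$ is even, we put $\tilde\mu(f)=\frac12\,\Psi\cdot\delta$.
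\end{defn}

Reversal multiplies the orientation of $\mathcal L$ by $(-1)^{j+1}$, and the co-orientation of $\delta$ by $(-1)^{n+1}$. So for $q$ even a quadrisecant and its reversal have the same sign, and $\tilde\mu$ is an integer. It is Budney's integer when $n$ and $j$ are odd, and it lifts his mod $2$ invariant when they are even. By Lemma \ref{compact}, these numbers are homotopy invariants of the family.

They are also additive under connected sum of families. Indeed, put the two summands on opposite sides of a hyperplane, so that $f_b$ preserves the sign of the first coordinate. Along a quadrisecant this sign is monotone both in the order $1234$ and in the order $3142$. It is therefore constant.

\subsection{A double-point formulation}

A \emph{chord} of $f_b$ is a pair $c=(x,y)$ with $f_b(x)$ over $f_b(y)$, meaning that $f_b(x)-f_b(y)$ is a positive multiple of $e_n$. Lemmas \ref{AW} and \ref{compact} give at once the following version of a formula of \cite{Bud}.

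\begin{prop}\label{double}
If \textup{(T)} holds, then $\delta$ may be replaced by $S_2$ in the definitions of $\mu$ and $\tilde\mu$. That is, they count, up to reversal, the points $(b,p)\in B\times\mathcal L$ for which $(p_1,p_3)$ and $(p_4,p_2)$ are chords of $f_b$. \qed
\end{prop}

\subsection{Cycles of overcrossings}\label{cycles}

Now let $n=j+2$. A long knot has a normal vector field equal to $e_n$ at infinity. By the compression theorem \cite{RS}, a compactly supported isotopy makes this field vertical everywhere. So we may assume that $g=\bar f:\Real^j\to\Real^{j+1}$ is a self-transverse immersion, and we then speak of a \emph{diagram}. Let $\sigma$ be the unit normal field of $g$ that equals $e_{j+1}$ at infinity.

The chords form a closed $(j-1)$-manifold $\Sigma$, with two immersions $x,y:\Sigma\to\Real^j$. Co-orient the hypersurface $y$ towards the side on which $g$ lies on the $\sigma$-side of the upper sheet. Orient $\Sigma$ so that $\bar y:\Sigma\to\Real^{j-1}$ preserves orientation exactly where $e_j$ crosses $y$ positively. Up to a sign depending only on $j$, this is the orientation of $\Sigma$ as the zero set of $g(x)-g(y)$.

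Let $\ell$ be the winding number of $y$. It is the integer function on $\Real^j\setminus y(\Sigma)$ that vanishes at infinity and rises by one on crossing $y$ positively. A chord $c=(x,y)$ is \emph{simple} if $x$ and $y$ are the only points of their fibre. In that case $\ell$ is defined at $x$ and takes two consecutive values near $y$. Let $\ell^-(y)$ be the smaller one, and put
$$m(c)=\ell^-(y)-\ell(x).$$

\begin{defn}
A \emph{cycle of length $k$} is a $k$-tuple of chords $\gamma=(c_i)_{i\in\Zed_k}$ with
$$y(c_i)\in x(c_{i-1})+[0,\infty)e_j\quad\text{for all }i .$$
The diagram is \emph{generic} if all chords in all cycles are simple, and no fibre of $g$ with three or more points has two of them on a vertical line of $\Real^j$. In a generic diagram, the \emph{weight} of a cycle is $m(\gamma)=\sum m(c_i)$. Its \emph{sign} $\epsilon(\gamma)$ is the local degree at $\gamma$ of
$$\Sigma^k\to(\Real^{j-1})^k,\qquad(c_i)_i\mapsto\big(\bar y(c_i)-\bar x(c_{i-1})\big)_i .$$
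\end{defn}

Chords may repeat in a cycle, and distinct rotations of a tuple are counted separately. The cycles of length $k$ form a compact set on which $m$ is locally constant. If they are not isolated, $\epsilon$ is read as the degree near a component of this set. Our cycles of length $1$ and $2$ correspond to the $2$-cycles and $4$-cycles of \cite{Bud}. Note that each cycle $(c)$ of length one gives a cycle $(c,c)$ of length two.

\begin{lem}
Any diagram can be made generic by a small reparametrization of $\Real^j$.
\end{lem}
\begin{proof}
A reparametrization moves distinct points independently, so by multijet transversality it suffices to count dimensions. The fibres with $r$ points form a manifold of dimension $j+1-r$. For $r\geq3$ this is less than $j-1$, which gives the second condition.

Given a cycle, form the connected bipartite graph whose vertices are the $M$ fibres of $g$ and the $N$ vertical lines of $\Real^j$ that it visits. The edges are the $E$ distinct points among the $x(c_i)$ and $y(c_i)$. The cycle is a closed walk in this graph. It backtracks only where $y(c_i)=x(c_{i-1})$, and there the two chords can be merged into the chord $(x(c_i),y(c_{i-1}))$. Heights cannot increase all the way round, so a non-backtracking closed walk remains. Hence $E-N\geq M$. The cycle imposes $(E-N)(j-1)$ independent conditions. There are at most $M(j-1)$ parameters, and fewer if some chord is not simple.
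\end{proof}

\begin{prop}\label{PVformula}
In a generic diagram, $2\tilde\mu(f)=\pm\big(L_1(1)+2L_1'(1)-L_2(1)\big)$, with a sign depending only on $j$.
\end{prop}
\begin{proof}
Reparametrize by a compactly supported isotopy that ends, on a ball containing all double points, at the shear $p\mapsto p+\lambda|\bar p|^2e_j$. This does not change the $L_k$. Three points in a fibre of $g$ have distinct projections to $\Real^{j-1}$, uniformly so by compactness. If one projection lies between the other two, then for large $\lambda$ that point lies strictly below the segment joining the other two points. So we may assume:
\begin{itemize}
\item[$(*)$] no fibre of $g$ contains a concave triple.
\end{itemize}
In particular (T) holds. Write the points of $\Sigma\times\Sigma$ as $c=(p_1,p_3)$, $c'=(p_4,p_2)$. By Proposition \ref{double}, $\pm2\tilde\mu$ is the intersection number with $\delta$ of
$$\Phi(c,c')=\dir(p_1,p_2,p_3,p_4)\in(S^{j-1})^3,$$
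which is defined where consecutive points are distinct.

Call a quadruple \emph{bad} if it is a limit of concave quadruples and two consecutive points coincide. If $(c,c')$ is bad and $c\neq c'$, its three distinct points form a concave triple in one fibre. So by $(*)$ every bad pair has $c=c'$. Now replace $p_2=y(c')$ by its push-off through a small distance in the positive normal direction. Bad pairs can then occur only near the diagonal of $\Sigma\times\Sigma$. There $p_1\neq p_2$ and $p_3\neq p_4$, and $p_2\neq p_3$ because $y$ is an immersion. Hence $\Phi^{-1}(Z)$ is now compact. The push does not change $\Phi\cdot\delta$, since near the diagonal $p_2-p_1$ and $p_4-p_3$ are nearly opposite.

By Lemma \ref{AW}, $\Phi\cdot\delta$ is the sum of three terms. Recall that the antipodal map of $S^{j-1}$ has degree $(-1)^j$.

The term $\Phi\cdot S_2$, with dual $\eta_3\eta_1$, is $(-1)^j$ times the degree of $(\bar p_3-\bar p_4,\ \bar p_2-\bar p_1)$ near the cycles of length two. It equals $(-1)^jL_2(1)$.

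The term $\Phi\cdot S_3$, with dual $\eta_1\eta_2$, is the degree of $(\bar p_2-\bar p_1,\ \bar p_3-\bar p_2)$ where $p_1,p_2,p_3$ ascend. This is $(-1)^{j-1}$ times the degree of $(\bar p_3-\bar p_1,\ \bar p_2-\bar p_1)$. So $c$ is a cycle of length one, and we count with signs the crossings of the pushed hypersurface by the segment from $x(c)$ to $y(c)$. The point $y(c)$ is on the negative side of its push-off, so there are $m(c)$ crossings. The term is $(-1)^{j-1}\sum\epsilon(c)m(c)$.

The term $\Phi\cdot S_1$, with dual $\eta_2\eta_3$, is the degree of $(\bar p_2-\bar p_3,\ \bar p_3-\bar p_4)$ where $p_4,p_3,p_2$ ascend. This is the degree of $(\bar p_2-\bar p_4,\ \bar p_3-\bar p_4)$. Now $c'$ is a perturbed cycle of length one, and we count the crossings of $y(\Sigma)$ by a segment that ends on the positive side. Exchanging the two factors of $\Sigma\times\Sigma$, we get $(-1)^{j-1}\sum\epsilon(c')(m(c')+1)$.

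The total is $(-1)^{j-1}\big(L_1(1)+2L_1'(1)-L_2(1)\big)$.
\end{proof}

\section{Computing $\mu$ in co-dimension two}

Fix a generic diagram, and identify $\Real^j$ with $K=f(\Real^j)$. Choose a Seifert hypersurface $V$ that is a standard half-space at infinity and has the collar $\{f(x)+s(\sigma(x),0)\}$. This is possible because the normal framing of $K$ is unique up to homotopy, as $\pi_jS^1=0$. Co-orient $V$ by $e_n$ along the collar. Where $V$ is transverse to $e_n$, let $\sgn(v)=\pm1$ be the sign with which $e_n$ crosses it.

Then $\ell(z)$ is the algebraic number of points of $V$ over $f(z)$, since the two functions have the same jumps. Thus for a simple chord $c=(x,y)$,
\begin{equation}\label{between}
m(c)=\text{the algebraic number of points of $V$ strictly between $f(x)$ and $f(y)$.}
\end{equation}
After perturbing $V$, we may assume that the segment from $f(x)$ to $f(y)$ is transverse to $V$ for a dense set of chords.

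By Poincar\'e and Alexander duality, the two push-offs of $V$ give endomorphisms $\theta_d^\pm$ of $H^d_c(V;\Real)$, for $1\leq d\leq j$. They preserve the integral lattice, and we normalize their sign by $\theta_d^+-\theta_d^-=1$. The other groups $H^d_c(V)$ vanish. By Levine \cite{Lev1}, for one choice of the generator $t$,
\begin{equation}\label{alex}
\Delta_d(t)\doteq\det(\theta_d^+-t\theta_d^-)=\det\big(1+(1-t)\theta_d^-\big),\qquad\Delta_{j+1-d}(t)\doteq\Delta_d(t^{-1}).
\end{equation}
Here $\doteq$ is equality up to a power of $t$.

\subsection{The torsion as a count of cycles}

\begin{proof}[Proof of Theorem \ref{zeta}]
We represent $\theta^-$ by an operator on differential forms and compute its traces. Put $s=1-t$, and work modulo an arbitrary fixed power of $s$.

\emph{Step 1: the operators.} Let $\xi$ be a vector field positively transverse to $V$, equal to $e_n$ on the collar and at infinity. Choose it generically, so that it is a negative multiple of $e_n$ at only finitely many points. Put $v^-=v-\varepsilon\xi(v)$. Let $\omega$ be the pull-back, under $(v,w)\mapsto\widehat{v^--w}$, of a unit volume form on $S^{n-1}$ supported in a small cap about $e_n$. This is a smooth, closed, compactly supported form on $V\times V$. We take $\varepsilon$ small, and then the cap small.

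Let $P$ be the operator on $\Omega^*(V)$ with kernel $\omega$. Its sign is chosen so that it is a smoothing of
$$(P\alpha)(w)=\sum_{v^-\text{ over }w}\sgn(v)\,\alpha(v),$$
where forms are carried between sheets by vertical projection. Let $r$ denote restriction of forms to $K$. By Stokes' theorem
$$dP-Pd=Qr,\qquad dQ+Qd=0,$$
where $Q:\Omega^*(K)\to\Omega_c^{*+1}(V)$ has kernel $\pm\omega|_{K\times V}$. On compactly supported forms on $K=\Real^j$ define
$$(H\alpha)(x)=-\int_0^\infty\iota_{e_j}\alpha(x+\lambda e_j)\,d\lambda,$$
so that $dH+Hd=1$. Then $S=P+QHr$ is a chain map of $\Omega_c^*(V)$.

Each class in $H^*_c(V)$ has a representative $\alpha$ supported in the interior. For such a form $S\alpha=P\alpha$, which measures linking with the negative push-off of the dual cycle. The same construction with $v+\varepsilon\xi(v)$ measures linking with the positive push-off. The two differ only in the contribution of the sheet through $w$ itself, and that difference is the identity. So $S$ induces $\theta^-$.

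Let $\str$ be the alternating sum of the traces on $\Omega^d$, that is, the integral of the kernel over the diagonal. It vanishes on graded commutators. The kernel of $S^k$ is a relative cocycle on $(V,K)\times V$, compactly supported in the second variable. By the K\"unneth theorem it is cohomologous to a kernel of finite rank, and a coboundary changes the operator by a graded commutator with $d$. So, as in \cite{AB}, $\str S^k$ can be computed on cohomology. Factoring $1+sS=(1+sP)\big(1+s(1+sP)^{-1}QHr\big)$ and using (\ref{alex}) gives
\begin{equation}\label{factor}
\sum_d(-1)^d\log\det(1+s\theta_d^-)=\str\log(1+sP)+\str\log\big(1+s\,T(s)H\big),
\end{equation}
where $T(s)=\sum_{i\geq0}(-s)^iT_i$ and $T_i=rP^iQ$.

\emph{Step 2: the first term.} The integrand of $\str P^k$ is supported on cyclic sequences with $v_i^--v_{i+1}=\lambda_iu_i$, where $\lambda_i>0$ and $u_i$ is in the cap. Summing gives $\sum\lambda_iu_i=-\varepsilon\sum\xi(v_i)$. So all the $v_i$ lie near a single point at which $\xi$ is a negative multiple of $e_n$. There $\sgn=-1$, and in horizontal coordinates $P$ is a smoothing of minus the pull-back by a map $\mathrm{id}+\varepsilon\bar\xi+O(\varepsilon^2)$. The $k$-th iterate of this map has fixed-point index equal to the index of $-\bar\xi$. Thus $\str P^k=(-1)^kc$, with $c\in\Zed$ independent of $k$, and
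$$\str\log(1+sP)=c\log(1-s)=c\log t .$$

\emph{Step 3: the operators $T_i$.} The kernel of $T_0$ is a Thom form of $\Sigma\subset K\times K$. More precisely $T_0$ is a smoothing of $y_!x^*$, where $y_!\beta=d\ell\wedge\beta$ along each branch of $y$.

The kernel of $T_i$ at $(x,y)$ is an integral over chains $f(x)=w_0,w_1,\dots,w_{i+1}=f(y)$ in which each $w_l^-$ is nearly over $w_{l+1}$. If $x$ and $y$ were close, the whole chain would lie in a small piece of the collar, where no such step is possible. So the kernel is supported in as small a neighbourhood of $\Sigma$ as we wish. We also have
$$dT_i+T_id=\sum_{a+b=i-1}T_aT_b,$$
and the kernel of the right side is supported near the non-simple chords. So near any compact set of simple chords, the kernel of $T_i$ is closed and represents a locally constant multiple of the Thom class.

We find the multiple at a chord whose vertical segment is transverse to $V$. Say the segment crosses $m_+$ positive and $m_-$ negative sheets. The points $w_1,\dots,w_i$ descend through these sheets, each contributing the factor $\sgn(w_l)$. A positive sheet can be used at most once. A negative sheet can be used any number of times, because its push-off lies over it. By (\ref{between}), the multiple for $T(s)$ is
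$$(1-s)^{m_+}(1+s+s^2+\cdots)^{m_-}=t^{m(c)} .$$

\emph{Step 4: the second term.} The trace $\str(T(s)H)^k$ is the integral of the product of $k$ kernels over the set where $y_i\in x_{i-1}+[0,\infty)e_j$. The integrand is supported near the cycles of length $k$. By genericity these consist of simple chords, and so they also avoid the boundary $y_i=x_{i-1}$. By Step 3, each cycle contributes $t^{m(\gamma)}$ times its contribution to $\str(T_0H)^k$. The latter is the intersection number $\epsilon(\gamma)$, up to a sign depending only on $j$ and $k$.

We compute the sign for a transverse cycle. The operators $y_!$ and $x^*H$ both have odd degree, so
$$\str(y_!x^*H)^k=-\str(x^*Hy_!)^k .$$
From the definitions, $x^*Hy_!=-\mathcal R$. Here $\mathcal R$ is the sum of the pull-backs by the local maps $c\mapsto c'$ determined by $y(c')\in x(c)+(0,\infty)e_j$, each weighted by the sign with which $e_j$ crosses $y$ at $c'$. By the Lefschetz formula, $\gamma$ contributes to $\str\mathcal R^k$ the product of these signs with the index of the return map. With our orientation of $\Sigma$, this product is $\epsilon(\gamma)$. Hence $\str(T(s)H)^k=(-1)^{k-1}L_k(t)$, and
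$$\str\log\big(1+sT(s)H\big)=\sum_{k\geq1}\frac{s^k}{k}L_k(t).$$
Substituting in (\ref{factor}) proves the theorem.
\end{proof}

\subsection{The values of $\mu$}

\begin{proof}[Proof of Theorem \ref{main}]
Take logarithms in Theorem \ref{zeta} and put $t=e^h$. The coefficients of $h^2$ give
$$\sum_d(-1)^da_d=\tfrac12\big(L_2(1)-L_1(1)-2L_1'(1)\big).$$
By Proposition \ref{PVformula}, this is $\pm\tilde\mu(f)$.

By (\ref{alex}) we have $a_d=a_{j+1-d}$. If $j$ is even, these two terms have opposite signs in the sum, and $\tilde\mu=0$.

Let $j=2k-1\geq3$. Take a punctured $S^1\times S^j$ in $S^{j+2}$, and re-embed its $1$-handle so that it links $S^j$. Any integer can be obtained as $\theta_1^-$ in this way, and the boundary remains a standard sphere. The choice $\Delta_1=2-t$ gives $a_1=a_j=-1$ and $\tilde\mu=\pm2$. Taking $\Delta_1=\Delta_j=1$ in the outer degrees and varying only the middle one would not be enough to control signs, so we obtain negative values as follows: precomposing and postcomposing with reflections does not change the $a_d$, but Levine's realization theorem \cite{Lev1} provides a Seifert hypersurface $\natural^2(S^1\times S^j)^\circ$ with $\Delta_1=t^2-t+1$. Concretely, with two $1$-handles and two $j$-handles any integral $2\times2$ matrix occurs as $\theta_1^-$. This gives $a_1=a_j=1$. So both $2$ and $-2$ are values, and by additivity every even integer is a value.

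It remains to decide when $\tilde\mu$ can be odd. We have $\tilde\mu\equiv a_k\pmod2$. Normalize $\Delta_k$ to be symmetric. It is then an integral polynomial in $z=t-2+t^{-1}$, beginning $1+a_kz$. Therefore
$$\Delta_k(-1)\equiv1+4a_k\pmod 8 .$$
If $k$ is even, $|\Delta_k(-1)|$ is the determinant of the skew-symmetrized Seifert matrix. This is an odd square, so $a_k$ is even.

If $k$ is odd, we use the following results of Levine \cite{Lev1,Lev2}. The residue of $\Delta_k(-1)$ modulo $8$ is a concordance invariant. Every knot is concordant to one that bounds a $(k-1)$-connected Seifert hypersurface. For such a knot the residue is $5$ exactly when the hypersurface has Kervaire invariant one. So if $a_k$ is odd, the standard sphere $S^j$ bounds a framed manifold of Kervaire invariant one. Equivalently, the Kervaire sphere of dimension $j$ is standard. By \cite{KM,Br,HHR,LWX}, this happens exactly when $j+1\in\{2,6,14,30,62,126\}$.

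Conversely, the link of $z_0^3+z_1^2+\dots+z_k^2=0$ in $S^{j+2}$ is the Kervaire sphere. It has $\Delta_k=t^2-t+1$ and all other $\Delta_d=1$ \cite{Mil}. In the listed dimensions it is the image of a knot $S^j\to S^{j+2}$ with $\tilde\mu=\pm1$. Together with the even values this gives all of $\Zed$.
\end{proof}

\subsection{The case of $2$-knots}\label{twoknots}

\begin{proof}[Proof of Corollary \ref{three}]
For $j=2$, the left side of Theorem \ref{zeta} is $\Delta_1(t^{-1})/\Delta_1(t)$, up to a power of $t$. At $t=e^h$, the coefficient of $h^3$ in its logarithm is $-2\mu_3$. On the right side that coefficient is
$$-\tfrac16\sum_{\text{length }1}\epsilon\,(3m^2+3m+1)+\tfrac12\sum_{\text{length }2}\epsilon\,(m+1)-\tfrac13\sum_{\text{length }3}\epsilon .$$
This proves the formula.

With $A=-\theta_1^-$, (\ref{alex}) gives $\mu_3=\frac16\tr(A-3A^2+2A^3)$. This is an integer, because $\tr A^p\equiv\tr A\pmod p$ for primes $p$. It is additive since $\Delta_1$ is multiplicative. It changes sign when $t$ is inverted, and so under a suitable reflection of the knot. For the same reason it vanishes when $\Delta_1$ is symmetric, as it is for deform-spun knots \cite{BM}. Fox's Example 10 has Alexander polynomial $2-t^{\pm1}$, and $\log(2-e^h)=-h-h^2-h^3-\cdots$.
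\end{proof}

Since our value of $\mu$ on this example differs from that in \cite{Bud}, we record a check that uses no diagram. It is not needed for the proofs. The knot is the double of a slice disc for the stevedore knot, so it commutes with reflections of $\Real^2$ and $\Real^4$ in hyperplanes. The reflection acts on quadrisecants up to reversal, and modulo $2$ only the fixed ones matter. No quadrisecant is sent to its reversal, for its four images would then alternate between the two sides of a hyperplane along a line. The fixed quadrisecants are thus those of the stevedore knot. By \cite{BCSS} their signed number is $\pm2$, so $\mu=0$.

\section{The remaining cases: $n\geq j+3$}

Let $q\geq3$. Our examples are all built in the following way. Start with a long knot $f_0$ whose image lies in $\Real^{n-1}\times\{0\}$. Choose disjoint closed balls $\Omega_1,\Omega_2\subset\Real^{n-1}$, and put $W_i=f_0^{-1}(\Omega_i)$. Let $B_1,B_2$ be spheres whose dimensions add up to $2q-4$; one of them may be $S^0$. Modify $f_0$ on $W_i$, within $\Omega_i\times\Real$, in a way that depends only on a parameter in $B_i$. Assume that the resulting family $f$ over $B_1\times B_2$ satisfies (T), and that the sets of chords $\Sigma_i\subset B_i\times W_i\times W_i$ are cut out transversally.

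Write the chords in $\Sigma_1$ as $(p_1,p_3)$ and those in $\Sigma_2$ as $(p_4,p_2)$. As $W_1\cap W_2=\emptyset$, the map
$$\Phi=\dir(p_1,p_2,p_3,p_4):\Sigma_1\times\Sigma_2\to(S^{j-1})^3$$
is defined everywhere.

\begin{lem}\label{boxes}
There is a class in $\pi_{2q-4}\Emb(D^j,D^n)$ on which $\mu$ takes the value $\pm\Phi\cdot\delta$, reduced modulo $2$ where appropriate. If $f$ is homotopic through immersions to a constant family, the class lifts to $\Ebar(D^j,D^n)$.
\end{lem}
\begin{proof}
Apply Proposition \ref{double}. Pairs of chords with one chord in each $W_i$ contribute $\pm\Phi\cdot\delta$. For pairs with both chords in $W_1$, the equations do not involve $B_2$. Their contribution vanishes, by dimension if $\dim B_2>0$, and by cancellation if $B_2=S^0$. The same holds for $W_2$.

Connected sum makes $\Emb(D^j,D^n)$ a homotopy-associative $H$-space, and its components form a group when $q\geq3$ \cite{Hae,BudSurv}. So homotopy classes of families form a group. Let $f^{(i)}$ be the family obtained from $f$ by keeping only the parameter in $B_i$ and setting the other to a base point. Let $f^{(0)}$ be the constant family at the base point. Then
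$$f\,\#\,(f^{(1)})^{-1}\,\#\,f^{(0)}\,\#\,(f^{(2)})^{-1}$$
is null-homotopic on $B_1\vee B_2$, so it factors through $B_1\wedge B_2=S^{2q-4}$. The three extra summands have $\mu=0$, for the reason just given. The first claim follows by additivity.

For the second, note that the collapse $B_1\times B_2\to B_1\wedge B_2$ is injective on homotopy classes of maps to the loop space $\Omega^jV_{n,j}$.
\end{proof}

When $\Sigma_1\times\Sigma_2$ is closed, Lemma \ref{AW} shows that $\pm\Phi\cdot\delta$ is the value on it of
\begin{equation}\label{class}
\eta_{12}\eta_{23}+\eta_{23}\eta_{34}+\eta_{34}\eta_{12},
\end{equation}
where $\eta_{kl}$ is the pull-back of the orientation class $\eta$ of $S^{j-1}$ by $\widehat{p_l-p_k}$.

\begin{proof}[Proof of Theorem \ref{high}(1)]
In $\Real^{n-1}$ take the standard $\Real^j$ and two disjoint small $j$-spheres. Join each sphere to $\Real^j$ by a thin tube, and lead each tube past the other sphere. We arrange that $\Omega_i\times\Real$ has coordinates $(z,\tau,u)\in\Real^j\times\Real\times\Real^{q-1}$, with the last coordinate of $u$ vertical, in which the knot consists of two pieces. One is the piece $\{|z|=1,\ u=u_0\}$ of the $i$-th tube, where $u_0$ is a horizontal unit vector. The other is the disc $\{\tau=0,\ u=0\}$ of the other sphere.

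Let $\beta$ be a bump function with $\beta(0)=1$. For $v\in B_i=S^{q-2}$, move the tube to
$$u=(1-\beta(\tau))u_0+\beta(\tau)v .$$
Condition (T) holds. Letting $v$ range over the ball contracts the family through immersions.

Chords occur only for $v=\pm e_n$ and $\tau=0$. So $\Sigma_i$ consists of two $(j-1)$-spheres, which we write as $(a_i,b_i)$ and $(b_i,a_i)$. Here $a_i$ runs over a meridian of the $i$-th tube, and $b_i$ runs over a small sphere in the disc. We may shrink the latter to a point. In $\Real^j$ the spheres $a_1$ and $a_2$ bound disjoint balls, which contain $b_2$ and $b_1$ respectively. Thus
$$\alpha_1=\eta(b_2-a_1),\qquad\alpha_2=\eta(b_1-a_2)$$
have degree $\pm1$, while $\eta(a_1-a_2)$ and $\eta(b_1-b_2)$ vanish. We evaluate (\ref{class}) on the four components of $\Sigma_1\times\Sigma_2$:
$$\begin{array}{c|c}
(p_1,p_3,p_4,p_2)&\text{value of (\ref{class})}\\ \hline
(a_1,b_1,a_2,b_2)&(-1)^j\alpha_2\alpha_1=-\alpha_1\alpha_2\\
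(b_1,a_1,b_2,a_2)&(-1)^j\alpha_1\alpha_2\\
(a_1,b_1,b_2,a_2)&0\\
(b_1,a_1,a_2,b_2)&0
\end{array}$$
The two spheres of $\Sigma_i$ are both parametrized by $z$. Their orientations differ by a sign, which is the same for $i=1$ and $i=2$ because the local models agree. So the first two components carry the same orientation. For $j$ odd the total is $\pm2$, and Lemma \ref{boxes} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}(2)]
Here $\mu$ lifts to a homomorphism $\tilde\mu$ to $\Zed$, so it is enough to show that $\pi_{2q-4}\Emb(D^j,D^n)$ is a torsion group.

For $q\geq3$, Fresse, Turchin and Willwacher \cite{FTW}, extending \cite{AT}, identify $\Rat\otimes\pi_*\Ebar(D^j,D^n)$ with a hairy graph homology graded by loop order. Loop order zero contributes only in degree $q-1-j$ or $2q-3-j$. For $n$ and $j$ even, loop order one contributes only in degrees $k(q-2)$ with $k$ odd. Higher loop orders contribute only in degrees at least $2q-5+j$. None of these is $2q-4$.

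The only even degree in which $V_{n,j}$ has rational homotopy is $q$, whereas $2q-4+j$ is even and greater than $q$. The exact sequence of the Smale--Hirsch map now gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}(3)]
In $\Real^{j+2}\subset\Real^{n-1}$, take the boundary connected sum of a $(j+1)$-dimensional half-space with a punctured $S^a\times S^b$. Let $f_0$ parametrize its boundary. This manifold has an $a$-handle and a $b$-handle. Their belt spheres $S^{b-1}$ and $S^{a-1}$ have linking number $\pm1$ in $\Real^j$.

Choose $\Omega_1$ around the co-core of the $a$-handle. We can give $\Omega_1\times\Real$ coordinates in $D^a\times\Real^{n-a}$ in which the knot is $W_1=D^a\times S^{b-1}$, with $S^{b-1}$ the unit sphere of a horizontal subspace $\Real^b$.

Since $b\leq\rho(n-a)$, the Hurwitz--Radon theorem gives a bilinear multiplication $\Real^b\times\Real^{n-a}\to\Real^{n-a}$ with $|z\cdot w|=|z||w|$. After composing with an isometry, $z\cdot w_0=z$ for some unit vector $w_0$. Put $B_1=S^{n-1-2a}$. Let $\kappa:B_1\times D^a\to S^{n-a-1}$ map an interior open ball diffeomorphically onto the complement of $w_0$, and map everything else to $w_0$. For $v\in B_1$, re-embed $W_1$ by
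$$(\tau,z)\mapsto(\tau,\ z\cdot\kappa(v,\tau)).$$
Do the same in $\Omega_2$, with $a$ and $b$ exchanged. The dimensions of $B_1$ and $B_2$ add up to $2q-4$. Each slice $\tau=\text{const}$ is a round sphere, so (T) holds.

Two points $(\tau,z)$ and $(\tau,z')$ form a chord when $(z-z')\cdot\kappa(v,\tau)$ is a positive multiple of $e_n$. For each pair $z\neq z'$ this has exactly one solution $(v,\tau)$, and the solution is transverse. So $\Sigma_1$ is the complement of the diagonal in $S^{b-1}\times S^{b-1}$, and $\Sigma_2$ is the complement of the diagonal in $S^{a-1}\times S^{a-1}$.

Shrink the coordinate $\tau$ to $0$ in both. Throughout this homotopy $\Phi^{-1}(\delta)$ stays away from the diagonals, because on it each chord has a point of the other $W_i$ between its ends. At the end, $\Phi$ extends to the closed manifold
$$S^{b-1}\times S^{b-1}\times S^{a-1}\times S^{a-1},$$
with no new solutions. We evaluate (\ref{class}) on it modulo $2$. The first term does not involve $p_4$ and the second does not involve $p_1$, so both vanish. The third is the square of the linking number, which is odd.

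By Lemma \ref{boxes}, $\mu$ takes an odd value. When the target is $\Zed$, part (1) then shows that $\mu$ is onto.
\end{proof}

For $j=2$ and $n\geq5$ odd, part (3) applies with $(a,b)=(1,2)$. For $j=2$ and $n$ even, $\mu=0$ by part (2) and Theorem \ref{main}. This proves the last statement of Theorem \ref{high}. For any $j$, the choice $(a,b)=(1,j)$ shows that $\mu$ is onto whenever $n\geq2j+1$ and $\rho(n-1)\geq j$, which holds for infinitely many $n$.

What remains open is whether $\mu$ takes an odd value for the pairs with $q\geq3$ not covered by parts (2) and (3). For $j=3$, part (3) handles $n$ even and $n\equiv1\pmod4$, so the first open cases are $j=3$ and $n\equiv3\pmod4$. By Theorem \ref{main}, the same question for $q=2$ is the Kervaire invariant problem.

\end{document}
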